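\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\OB}{\mathcal{O}_B}
\newcommand{\OZ}{\mathcal{O}_Z}
\newcommand{\DA}{\mathcal{D}_A}
\newcommand{\DB}{\mathcal{D}_B}
\newcommand{\DZ}{\mathcal{D}_Z}
\newcommand{\SOA}{\OA\otimes\K}
\newcommand{\SOB}{\OB\otimes\K}
\newcommand{\SDA}{\DA\otimes\mathcal{C}}
\newcommand{\SDB}{\DB\otimes\mathcal{C}}
\newcommand{\KS}{K_0^{\operatorname{SSE}}}

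\title{A direct passage from Cuntz--Krieger triplets to
topological conjugacy of Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K. Matsumoto proved that strong Morita equivalence of Cuntz--Krieger
triplets characterizes strong shift equivalence of the underlying matrices.
We give a short proof. A strong Morita equivalence in one step places two
shift maps $\sigma,\tau$ on the same space. One norm estimate shows that
$\tau^k\circ\sigma^k$ induces the required conjugacy for every large odd $k$.
No auxiliary graphs, orbit equivalence or groupoids are needed for this.
The same estimate proves Matsumoto's characterization of topological
conjugacy by stabilized gauge actions, and shows that its K-theoretic
condition may be omitted.
\end{abstract}

\section{Introduction and Preliminaries}

Let $A$ be an irreducible square matrix over the nonnegative integers which
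is not a permutation matrix. Its graph $G_A=(V_A,E_A)$ has $A(v,v')$ edges
$a$ with source $s(a)=v$ and range $r(a)=v'$. The right-infinite paths and
the bi-infinite paths, with the left shifts, form the topological Markov
shifts $(X_A,\sigma_A)$ and $(\bar X_A,\bar\sigma_A)$.
The Cuntz--Krieger algebra $\OA$ is the universal unital $C^*$-algebra on
partial isometries $S_a$, $a\in E_A$, with
\begin{equation}\label{eq:CK}
\sum_{a\in E_A}S_aS_a^*=1,\qquad S_a^*S_a=Q_{r(a)},
\qquad\text{where } Q_v=\sum_{s(a)=v}S_aS_a^*.
\end{equation}
For a path $\mu=\mu_1\cdots\mu_n$, put $|\mu|=n$ and
$S_\mu=S_{\mu_1}\cdots S_{\mu_n}$, and let $U_\mu\subset X_A$ be the set of
paths beginning with $\mu$. We use three basic facts from \cite{CK}.
The algebra $\OA$ is simple. The monomials $S_\mu S_\nu^*$ with
$r(\mu)=r(\nu)$ span a dense subspace of it. The closed span $\DA$ of the
projections $S_\mu S_\mu^*$ is identified with $C(X_A)$ by
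$S_\mu S_\mu^*=\chi_{U_\mu}$.
The gauge action of $\T=\R/\Z$ is given by
$\rho^A_t(S_a)=e^{2\pi\sqrt{-1}t}S_a$, and $(\OA,\DA,\rho^A)$ is the
\emph{Cuntz--Krieger triplet} of $A$.

If $A=CD$ and $B=DC$ with $C,D$ rectangular matrices over the nonnegative
integers, one writes $A\underset{C,D}{\approx}B$ and speaks of an
\emph{elementary equivalence}. The transitive closure of this relation is
\emph{strong shift equivalence}. Williams' theorem
(\cite{Williams}, \cite[Theorem 7.2.7]{LM}) says that it holds exactly when
$(\bar X_A,\bar\sigma_A)$ and $(\bar X_B,\bar\sigma_B)$ are topologically
conjugate. In \cite{Ma}, Matsumoto defined strong Morita equivalence of
triplets (see Definition \ref{def:SME}). Our purpose is to simplify the proof
of his main theorem, \cite[Theorem 1.1]{Ma}.

\begin{theorem}[Theorem \ref{thm:SME}]\label{thm:A}
Two irreducible non-permutation matrices are strong shift equivalent if and
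only if their Cuntz--Krieger triplets are strong Morita equivalent.
\end{theorem}

The difficulty lies in passing from the algebras to the shifts. The proof in
\cite{Ma} constructs four auxiliary graphs, obtains from them elementary
equivalent matrices $\tilde A,\tilde B$, and identifies their triplets with
those of $A,B$. It then quotes results on continuous orbit equivalence
\cite{MaJOT,MaMZ} to see that isomorphic triplets have conjugate two-sided
shifts. T. M. Carlsen and J. Rout \cite[Theorem 5.1]{CR} later proved that
the stabilized triplet determines the two-sided shift. They use the
reconstruction of the graph groupoid from normalizers \cite{BCW}, extract a
block code from a groupoid isomorphism, and prove its injectivity and
surjectivity by compactness arguments. B. Bilich and A. Dor-On \cite{BD}
have recently recovered strong shift equivalence from graded Leavitt path
algebras, even without the diagonal. Their argument needs the generators of
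each algebra to be polynomials in those of the other, which is not given in
the $C^*$-algebraic setting.

We work directly with the given Morita equivalence. In one step it provides
two shift maps $\sigma$ and $\tau$ on $X_A\sqcup X_B$. We apply one estimate
(Lemma \ref{lem:key}) first in the linking algebra and then in its corners,
and obtain
\[
\sigma^k\tau=\sigma^{k+2},\qquad \tau^k\sigma^2=\tau^{k+1}
\qquad\text{for large }k.
\]
Hence $h=\tau^k\sigma^k$ commutes with $\tau$ and satisfies $h^2=\tau^{3k}$.
For odd $k$ this gives the conjugacy and its inverse at once.
Section 2 contains the whole proof of Theorem \ref{thm:A}. It assumes only
Williams' theorem and the three facts above.

The ingredients have precedents. For normalizing partial isometries of degree
zero, Lemma \ref{lem:key} is \cite[Lemma 4.6]{MaPJM}.
R. Conti, J. H. Hong and W. Szyma\'nski used the relation \eqref{eq:comm} to
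show that certain automorphisms eventually commute with the shift
\cite[Theorem 4.13]{CHS}. The device of turning a norm estimate into an
equality in the diagonal also occurs in \cite[Section 3]{CHS}.
Lemma \ref{lem:two} is Williams' observation that shift equivalent maps have
conjugate inverse limits. The parity argument at $t=1/2$ is taken from
\cite[Lemma 2.3]{Ma}, and the easy implication is the construction of
\cite{MaETDS}. All of these are proved below in the form needed. Our
contribution is the argument of Proposition \ref{prop:main}, which replaces
both the auxiliary graphs and the rigidity theorems.

Sections 3 and 4 are not needed for Theorem \ref{thm:A}. They cover the other
principal results of \cite{Ma}, its Theorems 1.3 and 1.4. Let $\K$ be the
compact operators on $\ell^2(\N)$, $\N=\{1,2,\dots\}$, with matrix units
$e_{ij}$ and diagonal subalgebra $\mathcal C$. We call an isomorphism
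$\Phi:\SOA\to\SOB$ a \emph{diagonal cocycle conjugacy} if
\[
\Phi(\SDA)=\SDB,\qquad
\Phi\circ(\rho^A_t\otimes\id)=\Ad(u_t)\circ(\rho^B_t\otimes\id)\circ\Phi
\]
for a strictly continuous family of unitaries $u_t\in M(\SOB)$, $t\in\T$,
with $u_{t+t'}=u_t(\rho^B_t\otimes\id)(u_{t'})$. The subset $\KS(\OA)$ of
$K_0(\OA)$ is recalled in Section 3.

\begin{theorem}[Corollary \ref{cor:forward} and
Proposition \ref{prop:converse}]\label{thm:B}
For irreducible non-permutation matrices $A,B$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $(\bar X_A,\bar\sigma_A)$ and $(\bar X_B,\bar\sigma_B)$
are topologically conjugate.
\item[\textup{(ii)}] There is a diagonal cocycle conjugacy
$\Phi:\SOA\to\SOB$ with $\Phi_*(\KS(\OA))=\KS(\OB)$.
\item[\textup{(iii)}] There is a diagonal cocycle conjugacy
$\Phi:\SOA\to\SOB$.
\end{enumerate}
When they hold, one may take $u_t=1$ in \textup{(ii)}.
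\end{theorem}

The equivalence of (i) and (ii) is \cite[Theorems 1.4 and 5.8]{Ma}.
That of (i) and (iii) is proved in \cite[Corollary 1.5]{Ma} when $\KS=K_0$
for both algebras, and in \cite[Theorem 5.1]{CR} for trivial cocycles.

We write composition of maps between spaces by juxtaposition. Numbered
references follow the arXiv versions where these exist.

\section{Strong Morita equivalence and topological conjugacy}

\begin{definition}[{\cite[Definition 2.1]{Ma}}]\label{def:SME}
A \emph{strong Morita equivalence in $1$-step} between the triplets of $A$
and $B$ consists of a triplet $(\OZ,\DZ,\rho^Z)$, projections
$P_A,P_B\in\DZ$ with sum $1$, and identifications $P_A\OZ P_A=\OA$ and
$P_B\OZ P_B=\OB$ under which
\[
\DZ P_A=\DA,\qquad \DZ P_B=\DB,\qquad
\rho^Z_t|_{\OA}=\rho^A_{2t},\qquad \rho^Z_t|_{\OB}=\rho^B_{2t}.
\]
Triplets joined by a finite chain of such steps are \emph{strong Morita
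equivalent}.
\end{definition}

Irreducibility plays no role in the next three statements. They hold for all
matrices $A,B,Z$ without zero rows.

An element $T\in\OA$ has \emph{degree} $n\in\Z$ if
$\rho^A_t(T)=e^{2\pi\sqrt{-1}nt}T$ for all $t$. Let $U\subset X_A$ be clopen
and $g:U\to X_A$ continuous. We say that $T$ \emph{implements} $g$ if
\begin{equation}\label{eq:impl}
TfT^*=\chi_U\cdot(f\circ g)\qquad\text{for all } f\in C(X_A),
\end{equation}
the right hand side being zero outside $U$. Then $TT^*=\chi_U$, so
$\|T\|\le1$. Testing on cylinder sets shows that $S_\mu$ implements
$\sigma_A^{|\mu|}$ on $U_\mu$. In particular
$S_afS_a^*=(f\circ\sigma_A)S_aS_a^*$. Multiplying on the right by $S_a$, and
then taking adjoints, we get
\begin{equation}\label{eq:comm}
S_af=(f\circ\sigma_A)S_a,\qquad fS_a^*=S_a^*(f\circ\sigma_A),
\qquad f\in C(X_A).
\end{equation}

\begin{lemma}\label{lem:key}
If $T\in\OA$ has degree $n$ and implements $g:U\to X_A$, then
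$\sigma_A^kg=\sigma_A^{k+n}$ on $U$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Choose a finite linear combination $W$ of monomials $S_\mu S_\nu^*$ with
$\|T-W\|<1/2$. After applying the contraction
$\int_\T e^{-2\pi\sqrt{-1}nt}\rho^A_t(\,\cdot\,)\,dt$, which fixes $T$, we may
assume that $|\mu|-|\nu|=n$ in each monomial. Let $k$ exceed all the lengths
$|\nu|$ that occur. For $f\in C(X_A)$ with $0\le f\le1$, write
$f_j=f\circ\sigma_A^j$. By \eqref{eq:comm},
\[
S_\mu S_\nu^*f_k=S_\mu f_{k-|\nu|}S_\nu^*=f_{k+n}S_\mu S_\nu^*.
\]
Thus $Wf_k=f_{k+n}W$, and for $x\in U$ we have
\[
|f(\sigma_A^kg(x))-f(\sigma_A^{k+n}(x))|
\le\|(Tf_k-f_{k+n}T)T^*\|\le2\|T-W\|<1.
\]
If the points $\sigma_A^kg(x)$ and $\sigma_A^{k+n}(x)$ were distinct, some
such $f$ would take the value $1$ at one and $0$ at the other.
\end{proof}

\begin{lemma}\label{lem:two}
Let $h:X_A\to X_B$ and $h':X_B\to X_A$ be continuous maps intertwining the
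shifts. If $h'h=\sigma_A^l$ and $hh'=\sigma_B^l$ for some $l$, then
$(\bar X_A,\bar\sigma_A)$ and $(\bar X_B,\bar\sigma_B)$ are topologically
conjugate.
\end{lemma}

\begin{proof}
Since $h\sigma_A=\sigma_Bh$, the formulas
$\bar h(x)_{[i,\infty)}=h(x_{[i,\infty)})$, $i\in\Z$, are consistent. They
define a continuous map $\bar h:\bar X_A\to\bar X_B$ intertwining the shifts.
Define $\bar h'$ likewise. The maps $\bar h'\bar h=\bar\sigma_A^l$ and
$\bar h\bar h'=\bar\sigma_B^l$ are homeomorphisms, hence so is $\bar h$.
\end{proof}

\begin{proposition}\label{prop:main}
If the triplets of $A$ and $B$ are strong Morita equivalent in $1$-step, then
$(\bar X_A,\bar\sigma_A)$ and $(\bar X_B,\bar\sigma_B)$ are topologically
conjugate.
\end{proposition}

\begin{proof}
The decomposition $\DZ=\DA\oplus\DB$ identifies $X_Z$ with $X_A\sqcup X_B$.
On this space consider the two maps
\[
\sigma=\sigma_Z,\qquad \tau=\sigma_A\sqcup\sigma_B.
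\]
The automorphism $\rho^Z_{1/2}$ fixes both corners pointwise and sends
$S_\gamma$ to $-S_\gamma$ for $\gamma\in E_Z$. Hence
$P_AS_\gamma P_A=P_BS_\gamma P_B=0$, so $S_\gamma P_A=P_BS_\gamma$ and
$P_A\circ\sigma=\sum_\gamma S_\gamma P_AS_\gamma^*=P_B$.
Thus $\sigma$ interchanges $X_A$ and $X_B$.

The generators $S_a$ of $\OA$ and $S_b$ of $\OB$ have degree $2$ in $\OZ$.
They implement $\tau$ on the sets $U_a$ and $U_b$, which cover $X_Z$.
Conversely, let $\mu$ be a path of length $2$ in $G_Z$. Then $S_\mu$ commutes
with $P_A$, so $P_AS_\mu$ belongs to $\OA$. There it has degree $1$ and
implements $\sigma^2$ on $U_\mu\cap X_A$. The same holds with $B$ in place of
$A$. We apply Lemma \ref{lem:key} to these finitely many elements, first in
$\OZ$ and then in $\OA$ and $\OB$. For all large $k$ we obtain
\begin{equation}\label{eq:two}
\sigma^k\tau=\sigma^{k+2},\qquad \tau^k\sigma^2=\tau^{k+1}
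\qquad\text{on }X_Z.
\end{equation}

Fix an odd such $k$ and put $h=\tau^k\sigma^k$. This map interchanges $X_A$
and $X_B$. Iterating \eqref{eq:two} gives $\sigma^k\tau^j=\sigma^{k+2j}$ and
$\tau^k\sigma^{2j}=\tau^{k+j}$ for $j\ge0$, whence
\[
h\tau=\tau^k\sigma^{k+2}=\tau h,\qquad
h^2=\tau^k(\sigma^k\tau^k)\sigma^k=\tau^k\sigma^{4k}=\tau^{3k}.
\]
Lemma \ref{lem:two} applies to the restrictions of $h$ to $X_A$ and $X_B$.
\end{proof}

For the other implication we include the standard bipartite construction.

\begin{proposition}[{\cite{MaETDS}, \cite[Proposition 2.2]{Ma}}]
\label{prop:easy}
Let $A,B$ be irreducible non-permutation matrices with $A=CD$ and $B=DC$.
Their triplets are strong Morita equivalent in $1$-step through
$Z=\left[\begin{smallmatrix}0&C\\D&0\end{smallmatrix}\right]$.
\end{proposition}

\begin{proof}
As $Z^2=A\oplus B$ and $C,D\ne0$, the matrix $Z$ is irreducible and not a
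permutation. We have $V_Z=V_A\sqcup V_B$, and we identify $E_A$ with the
paths of length $2$ in $G_Z$ starting in $V_A$. Put
$P_A=\sum_{v\in V_A}Q_v$. The elements $S_\mu\in\OZ$, $\mu\in E_A$, satisfy
\eqref{eq:CK} with unit $P_A$. By simplicity they generate a copy of $\OA$,
on which $\rho^Z_t=\rho^A_{2t}$.

The corner $P_A\OZ P_A$ is the closed span of the $S_\mu S_\nu^*$ with
$s(\mu),s(\nu)\in V_A$ and $r(\mu)=r(\nu)$. Here $|\mu|$ and $|\nu|$ have the
same parity. If they are even, the monomial lies in $\OA$. If they are odd,
expand it as $\sum_{s(\gamma)=r(\mu)}S_{\mu\gamma}S_{\nu\gamma}^*$.
Hence $P_A\OZ P_A=\OA$, and the case $\mu=\nu$ gives $\DZ P_A=\DA$.
The same argument applies to $B$ and $P_B=1-P_A$.
\end{proof}

\begin{theorem}\label{thm:SME}
For irreducible non-permutation matrices $A,B$, strong Morita equivalence of
the triplets, topological conjugacy of the two-sided shifts, and strong shift
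equivalence of the matrices are equivalent conditions.
\end{theorem}

\begin{proof}
The first implies the second by Proposition \ref{prop:main}, and the second
implies the third by Williams' theorem. The third implies the first by
Proposition \ref{prop:easy}, once the matrices in a chain of elementary
equivalences are made irreducible and non-permutation. To arrange this,
delete from each graph the vertices lying on no bi-infinite path. The
elementary equivalences persist, because in each bipartite graph $G_Z$ a path
of length $2$ between remaining vertices passes through a remaining vertex.
Every matrix now has no zero row or column. Its shift is conjugate to
$\bar X_A$, so it is infinite and has a dense forward orbit. The matrix is
therefore irreducible and not a permutation.
\end{proof}

\section{Circle actions and K-theory}

From now on $A,B$ are irreducible non-permutation matrices. For
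$f\in C(X_A,\Z)$, the generalized gauge action is given by
$\rho^{A,f}_t(S_a)=e^{2\pi\sqrt{-1}tf}S_a$. By
\cite[Proposition 3.1]{Cu}, we may identify $K_0(\OA)$ with
$\Z^{V_A}/(\id-A^t)\Z^{V_A}$, sending $[Q_v]$ to the class of the $v$th basis
vector.

Suppose that $A=CD$ and $B=DC$, and keep the notation of
Proposition \ref{prop:easy}. Write $E_C$ and $E_D$ for the sets of edges of
$G_Z$ leaving $V_A$ and $V_B$, respectively. Put
$\varphi(f)=f\circ\sigma_Z|_{X_B}=\sum_{d\in E_D}S_dfS_d^*$.
The next proposition gives \cite[Theorem 1.3]{Ma} with trivial cocycles.
Both this improvement and the partial isometry in its proof are due to
Matsumoto \cite[Section 2]{MaSplit}.

\begin{proposition}\label{prop:stable}
There is an isomorphism $\Phi:\SOA\to\SOB$ which maps $\SDA$ onto $\SDB$,
acts on $K_0$ as multiplication by $C^t$, and satisfies
\[
\Phi\circ(\rho^{A,f}_t\otimes\id)=(\rho^{B,\varphi(f)}_t\otimes\id)\circ\Phi,
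\qquad f\in C(X_A,\Z),\ t\in\T.
\]
\end{proposition}

\begin{proof}
Choose injections $J_d:\N\to\N$, $d\in E_D$, such that for every $v\in V_A$
the sets $J_d(\N)$ with $r(d)=v$ partition $\N$. Regard them as isometries of
$\ell^2(\N)$, and put
\[
w=\sum_{d\in E_D}S_d\otimes J_d^*\in M(\OZ\otimes\K).
\]
For $d\ne d'$ we have $S_d^*S_{d'}=0$, and either $S_dS_{d'}^*=0$ or
$J_d^*J_{d'}=0$. So
\[
w^*w=\sum_dQ_{r(d)}\otimes J_dJ_d^*=P_A\otimes1,\qquad
ww^*=\sum_dS_dS_d^*\otimes1=P_B\otimes1,
\]
and $\Phi=\Ad(w)$ is an isomorphism of $\SOA$ onto $\SOB$.
Extend $f$ by zero to $X_Z$. The action $\rho^{Z,f}$ restricts to
$\rho^{A,f}$ on $\OA$ and, by \eqref{eq:comm}, to $\rho^{B,\varphi(f)}$ on
$\OB$. It fixes every $S_d$, $d\in E_D$, which gives the intertwining
relation.

For a path $\mu$ in $G_Z$ starting in $V_A$ and $i\in\N$, there is a unique
pair $(d,j)$ with $r(d)=s(\mu)$ and $J_d(j)=i$. Then
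\[
\Phi(S_\mu S_\mu^*\otimes e_{ii})=S_{d\mu}S_{d\mu}^*\otimes e_{jj}.
\]
Every pair $(d\mu,j)$ arises in this way, so $\Phi(\SDA)=\SDB$. For
$\mu=c\in E_C$ we get $\Phi_*[S_cS_c^*]=[S_{dc}S_{dc}^*]=[Q_{r(c)}]$. Summing
over $s(c)=v$ gives $\Phi_*[Q_v]=\sum_{v'}C(v,v')[Q_{v'}]$.
\end{proof}

Following \cite[Definitions 5.4 and 5.5]{Ma}, a diagonal cocycle conjugacy
$\xi:\mathcal O_{A'}\otimes\K\to\SOA$ is \emph{induced} by a chain
$A\underset{C_1,D_1}{\approx}\cdots\underset{C_n,D_n}{\approx}A'$ if it acts
on $K_0$ as $D_1^t\cdots D_n^t$. The set $\KS(\OA)$ consists of the classes
$\xi_*[1_{A'}]$ for all such $A'$ and $\xi$.

\begin{corollary}\label{cor:forward}
In Theorem \ref{thm:B}, \textup{(i)} implies \textup{(ii)} with $u_t=1$.
\end{corollary}

\begin{proof}
As in the proof of Theorem \ref{thm:SME}, it is enough to treat $A=CD$,
$B=DC$. Take $\Phi$ from Proposition \ref{prop:stable}. It intertwines the
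gauge actions because $\varphi(1)=1$, and it is induced by
$B\underset{D,C}{\approx}A$. Its inverse is induced by
$A\underset{C,D}{\approx}B$, since $D^tC^t=A^t$ acts trivially on $K_0(\OA)$.
By concatenation of chains, $\Phi_*$ maps $\KS(\OA)$ into $\KS(\OB)$ and
$\Phi_*^{-1}$ maps $\KS(\OB)$ into $\KS(\OA)$.
\end{proof}

\section{The converse for stabilized triplets}

Let $\Phi$ be a diagonal cocycle conjugacy, and use it to identify $\SOA$
with $\SOB$. The common diagonal is $C_0(\Omega)$, where
\[
\Omega=X_A\times\N=X_B\times\N.
\]
Let $p:\Omega\to X_A$ and $q:\Omega\to X_B$ be the two projections. Let
$\iota_A:X_A\to\Omega$ and $\iota_B:X_B\to\Omega$ be the maps
$x\mapsto(x,1)$ in the respective coordinates. The actions
$\alpha=\rho^A\otimes\id$ and $\beta=\rho^B\otimes\id$ satisfy
$\alpha_t=\Ad(u_t)\circ\beta_t$.

Both actions fix $C_0(\Omega)$ pointwise, so $u_t$ commutes with it. Since
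$\DB$ is maximal abelian in $\OB$ \cite[Remark 2.18]{CK}, each
$u_t(1_B\otimes e_{ii})$ lies in $\DB\otimes e_{ii}$. Thus
$u_t\in C_b(\Omega)$, and the cocycle identity reads $u_{t+t'}=u_tu_{t'}$.
By strict continuity, $u_t(\omega)$ is jointly continuous in $(t,\omega)$.
Therefore $u_t=e^{2\pi\sqrt{-1}tm}$ for a continuous function
$m:\Omega\to\Z$. We absorb $m$ into the exponents by setting
\[
p_k(\omega)=\sigma_A^{k+m(\omega)}(p(\omega)),\qquad
q_k(\omega)=\sigma_B^{k-m(\omega)}(q(\omega)).
\]
On each compact set these maps are defined and continuous for large $k$.
Interchanging $A$ and $B$ replaces $m$ by $-m$ and interchanges $p_k$ and
$q_k$.

Let $U\subset\Omega$ be compact and open, and $g:U\to\Omega$ continuous. We
say that $T\in\SOB$ implements $g$ if \eqref{eq:impl} holds for all
$f\in C_b(\Omega)$.

\begin{lemma}\label{lem:stablekey}
If $T$ has degree $n$ for $\alpha$ and implements $g:U\to\Omega$, then
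$q_kg=q_{k+n}$ on $U$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Partition $U$ into finitely many clopen sets $U'$ on which $m$ and $m\circ g$
are constant. Replacing $T$ by $\chi_{U'}T$, we may assume that they have
constant values $m_0$ and $m_1$ on $U$. Then
$u_tT=e^{2\pi\sqrt{-1}tm_0}T$ because $TT^*=\chi_U$. Also
$Tu_t=e^{2\pi\sqrt{-1}tm_1}T$ because
$T|u_t-e^{2\pi\sqrt{-1}tm_1}|^2T^*=0$. Hence $T$ has degree $n'=n-m_0+m_1$
for $\beta$.

The proof of Lemma \ref{lem:key} now applies word for word in $\SOB$, with
monomials $S_\mu S_\nu^*\otimes e_{ij}$ and functions
$f_l=(f\circ\sigma_B^l)\otimes1$ for $f\in C(X_B)$. It gives
$\sigma_B^lqg=\sigma_B^{l+n'}q$ on $U$ for large $l$. Put $l=k-m_1$.
\end{proof}

\begin{proposition}\label{prop:converse}
In Theorem \ref{thm:B}, \textup{(iii)} implies \textup{(i)}.
\end{proposition}

\begin{proof}
We use the coordinates $X_A\times\N$. The element $S_a\otimes e_{11}$ has
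degree $1$ for $\alpha$ and implements $(x,1)\mapsto(\sigma_A(x),1)$ on
$U_a\times\{1\}$. The element $1_A\otimes e_{i1}$ has degree $0$ and
implements $\iota_Ap$ on $X_A\times\{i\}$. Finitely many of the latter sets
cover the compact set $\iota_B(X_B)$. So for large $k$,
Lemma \ref{lem:stablekey} shows that $h=q_k\iota_A:X_A\to X_B$ satisfies
\[
h\sigma_A=\sigma_Bh,\qquad hp=q_k\ \text{ on }\iota_B(X_B).
\]
Take $k$ so large that the symmetric statements hold for
$h'=p_k\iota_B:X_B\to X_A$. For $y\in X_B$ and $\omega=\iota_B(y)$,
\[
hh'(y)=h\bigl(\sigma_A^{k+m(\omega)}(p(\omega))\bigr)
=\sigma_B^{k+m(\omega)}(q_k(\omega))=\sigma_B^{2k}(y).
\]
By symmetry $h'h=\sigma_A^{2k}$, and Lemma \ref{lem:two} applies.
\end{proof}

Since (ii) trivially implies (iii), this completes the proof of
Theorem \ref{thm:B}.

\end{document}
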